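# Homogenization of plasmonic crystals without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the effective permittivity of a finite crystal of two-dimensional conducting sheets describes that crystal in the absence of losses. In this regime surface plasmons can resonate on the scale $d$ of the period, and Maxwell's equations need not admit any estimate that is uniform in $d$. For sheets of general shape, we prove that the fields converge to the homogenized field, in measure with respect to frequency, if and only if the homogenized medium absorbs no power in the limit of vanishing loss. For an incident wave, the mean square error of the effective model converges to exactly this absorbed power. We deduce that homogenization holds wherever the effective permittivity is positive, with an error $O(d)$ in weak $L^1$ for smooth crystals, and that the lossless crystal attains the epsilon-near-zero field. In contrast, for flat sheets filling a triangular prism, homogenization fails throughout the hyperbolic band: under generic illumination the outgoing wave has no limit.

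## 1. Introduction

Atomically thin conductors such as doped graphene, stacked in a dielectric at a spacing far below the wavelength, act as a bulk medium with a tunable permittivity. Two regimes explain most of the interest in these *plasmonic crystals* [18, 19]. In the epsilon-near-zero (ENZ) regime, an eigenvalue of the effective permittivity vanishes and light crosses the crystal with almost no phase delay. In the hyperbolic regime, the eigenvalues have opposite signs and refraction can be negative. Both regimes call for small losses.

Maier, Margetis and Mellet [17] proved that the effective permittivity governs the limit of vanishing period $d$, provided that the host and the sheets dissipate at a rate bounded below independently of $d$. The imaginary part of their effective tensor is then also bounded below, so the tensor is neither real nor singular. This hypothesis cannot simply be dropped. Lossless flat sheets carry plasmons of wavelength comparable to $d$ at every frequency. As a result, weak convergence of the type proved in [17] fails at every fixed frequency for a generic source (Proposition 2.6).

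Here we treat the frequency as a variable and find the exact condition under which homogenization survives the removal of loss. Our results are the following.

- We give a necessary and sufficient condition for convergence in measure with respect to frequency, together with an exact formula for the limiting error (Theorem 2.2).
- We verify the condition where the effective permittivity is positive, and justify the ENZ limit for the lossless crystal (Theorem 2.3).
- For smooth crystals with positive effective permittivity, we bound the measure of the exceptional frequencies by $O(d)$. There are none once the loss is large compared with $d$ (Theorem 2.4).
- We show that the condition can fail on the whole hyperbolic band, even for flat sheets in a uniform host (Theorem 2.5).

The time dependence is $e^{-i\omega t}$. The permeability, the exterior permittivity and the boundary impedance are normalized to one.

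### 1.1. Problem formulation

The crystal occupies a Lipschitz domain $D$ such that $\mathbb R^3\setminus\overline D$ is connected. It is compactly contained in a bounded, simply connected Lipschitz domain $\Omega$ with connected boundary.

Let $\Sigma_0$ be a compact $C^2$ surface in the unit torus $Y$, with Lipschitz (possibly empty) boundary, and let $\Sigma$ be its periodic extension. The sheets may thus be flat, corrugated or closed, and they may have edges, as ribbons and disks do. For $0<d\le1$, the sheets of the finite crystal form a compact surface $\Sigma^d\subset d\Sigma\cap\overline D$ of the same regularity. We assume that $\Sigma^d$ contains all points of $d\Sigma\cap D$ at distance more than $C_0d$ from $\partial D$.

The host has a real symmetric permittivity $\varepsilon(y)$, and the sheets have a real scalar Drude weight $\kappa(y)$. Both are measurable, periodic, and bounded above and below by positive constants. We set $\varepsilon^d(x)=\varepsilon(x/d)$ in $D$ and $\varepsilon^d=I_3$ outside. For a loss rate $\gamma\in[0,1]$, let $\zeta=\omega+i\gamma$ and $\sigma^d=id\,\kappa(x/d)/\zeta$. The fields satisfy

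$$
\operatorname{curl}E=i\omega H,\qquad \operatorname{curl}H=-i\zeta\varepsilon^dE+J\qquad\text{in }\Omega\setminus\Sigma^d,\tag{1.1}
$$

$$
[\nu\times E]=0,\quad[\nu\times H]=\sigma^dE_T\quad\text{on }\Sigma^d,\qquad E_T+\nu\times H=2g\quad\text{on }\partial\Omega.\tag{1.2}
$$

The subscript $T$ denotes the tangential part. On $\partial\Omega$, the incoming wave is $g$ and the outgoing wave is $E_T-g$. The regime of [17] corresponds to fixed $\gamma>0$. Our main concern is $\gamma=0$.

### 1.2. Main result

Let the periodic correctors $\chi_j=\chi_j(y;\zeta)$ solve

$$
\int_Y\varepsilon(e_j+\nabla\chi_j)\cdot\nabla\varphi-\zeta^{-2}\int_{\Sigma_0}\kappa\,(e_j+\nabla\chi_j)_T\cdot\nabla_T\varphi=0\tag{1.3}
$$

for all periodic $\varphi$. The effective permittivity of [17] is given by

$$
\varepsilon^{\rm eff}(\zeta)e_j=\int_Y\varepsilon(e_j+\nabla\chi_j)-\zeta^{-2}\int_{\Sigma_0}\kappa\,(e_j+\nabla\chi_j)_T.\tag{1.4}
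$$

For $\gamma=0$, we solve the homogenized problem at the complex frequency $\omega+i\delta$ and let $\delta\downarrow0$. For almost every $\omega$ this yields a field $E^0(\omega)$ and a limit $A(\omega)\ge0$ of the power absorbed in the volume. We call $A$ the *anomalous absorption*. It can be positive because the field can blow up as $\delta\downarrow 0$.

We show that the lossless fields $E^d$ converge to $E^0$ in measure on a set $B$ of frequencies precisely when $A=0$ almost everywhere on $B$. For $J=0$ we also prove

$$
\lim_{d\to0}\int_B\|E^d_T-E^0_T\|^2_{L^2(\partial\Omega)}\,d\omega=\int_BA(\omega)\,d\omega.\tag{1.5}
$$

The basic example consists of *flat sheets*: $\Sigma=\mathbb R^2\times\mathbb Z$, with a constant scalar permittivity $\varepsilon_h$ and constant $\kappa$. Then $\chi_j=0$ and

$$
\varepsilon^{\rm eff}(\omega)=\operatorname{diag}(\varepsilon_\parallel,\varepsilon_\parallel,\varepsilon_h),\qquad\varepsilon_\parallel=\varepsilon_h(1-\omega_p^2/\omega^2),\qquad\omega_p^2=\kappa/\varepsilon_h.\tag{1.6}
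$$

For a triangular prism we settle all three regimes. Homogenization holds above $\omega_p$, the ENZ field is attained at $\omega_p$, and homogenization fails below $\omega_p$.

### 1.3. Novelty and application

Two-scale convergence starts from a bound on the fields, which is not available here. We replace it by a bound on the *measure of the set of frequencies* at which the field is large. Such a bound follows from passivity alone. Applied on short frequency windows, it controls the field at real frequencies by the power absorbed at a nearby complex frequency (Proposition 4.2). At complex frequencies the problem is coercive, and ordinary homogenization applies.

The resulting criterion involves only the homogenized problem. If the real-$\varepsilon^{\rm eff}$ model conserves energy, it predicts the response of the lossless crystal at most frequencies. If it loses energy, it predicts only the frequency average, and the missing energy is the variance of the true response. In that case no other $d$-independent model can do better.

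### 1.4. On past works

Homogenization with surface currents and fixed dissipation is due to Amirat and Shelukhin [2] and to Maier, Margetis and Mellet [17]. The resonances of the cell problem are analyzed in [15]. The computations for slabs in [16] show an error inversely proportional to the number of layers, consistent with Theorem 2.4. For a prescribed ENZ inclusion in two dimensions, the small-permittivity limit is studied in [13].

For bulk composites with sign-changing coefficients, homogenization is known when the contrast avoids a critical set, so that the problems are uniformly well posed [4, 5]. Waurick [24] treats laminates by taking the limit at complex contrast and continuing it analytically. To our knowledge, no earlier work characterizes convergence of the actual fields of a finite crystal in a band where its microstructure resonates.

Several ideas come from elsewhere. The weak-type inequality is Kolmogorov's. The relation between convergence of Herglotz functions and of their boundary values is studied in [1, 22], and [1] notes the obstruction caused by an absolutely continuous limit. Discarding a small set of frequencies to control trapping appears in [14]. Identity (1.5) is an analogue of the relation between fluctuation and absorption cross sections in the optical model of nuclear reactions [10]. The flux potentials of Section 4.2 are classical [11]. Singular waves that carry energy into a corner are known for internal waves [25] and for isotropic negative materials [3, 21], and [6] shows that rounding such a corner produces nonconvergent oscillations. Appendix B adapts their construction to a hyperbolic wedge in vacuum.

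### 1.5. Outline

Section 2 contains the weak formulation and the theorems, and Section 3 treats solvability. The criterion is proved in Section 4. Section 5 covers positive and ENZ frequencies, and Section 6 covers flat sheets. Section 7 discusses the scope of the results. Appendix A lists the standard facts (A1)–(A4) that we use, and Appendix B constructs the wedge singularity.

## 2. Homogenization of lossless structures

### 2.1. Function spaces

All dot products and forms are bilinear, and complex conjugates are written explicitly. Define

$$
K(u,v)=\int_\Omega\operatorname{curl}u\cdot\operatorname{curl}v,\qquad M(u,v)=\int_\Omega\varepsilon^du\cdot v,
$$

$$
S(u,v)=d\int_{\Sigma^d}\kappa(x/d)\,u_T\cdot v_T,\qquad\Lambda(u,v)=\int_{\partial\Omega}u_T\cdot v_T.
$$

We write $\|\cdot\|_\partial$ for the norm of the space $L^2_T(\partial\Omega)$ of tangential fields. Let

$$
X^0=\{u\in H(\operatorname{curl};\Omega):u_T\in L^2_T(\partial\Omega)\},
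$$

and let $X^d$ be the completion of $C^\infty(\overline\Omega;\mathbb C^3)$ in the norm

$$
\|u\|_d^2=N_d(u)^2+\|u_T\|_\partial^2,\qquad N_d(u)^2=(K+M+S)(u,\bar u).
$$

Tangential traces on a surface depend continuously on $u\in H(\operatorname{curl})$ in the sense of distributions. Hence $X^d\subset X^0$, and the inclusion is bounded uniformly in $d$. Problem (1.3) is posed in the completion $H_\#$ of the smooth mean-zero functions on $Y$ in the norm $\|\nabla\varphi\|_{L^2(Y)}+\|\nabla_T\varphi\|_{L^2(\Sigma_0)}$.

Sources $f$ and observables $h$ are elements of the dual $(X^0)'$. We put $\bar f(v)=\overline{f(\bar v)}$. The data in (1.1)–(1.2) give

$$
f(v)=-\int_\Omega J\cdot v+2\int_{\partial\Omega}g\cdot v_T,
$$

which we denote by $f_g$ when $J=0$. Observables include weighted averages of $E$ and of $\operatorname{curl}E$, inside or outside the crystal. A functional is *exterior* if it vanishes on all fields supported in some neighborhood of $\overline D$.

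### 2.2. Weak formulation

For a complex frequency $z$, put $\zeta=z+i\gamma$. Let $\varepsilon^0(\zeta)$ equal $\varepsilon^{\rm eff}(\zeta)$ in $D$ and $I_3$ outside. Define

$$
b^{d,\gamma}_z=\frac izK-i\zeta M+\frac i\zeta S+\Lambda,\qquad b^{0,\gamma}_z(u,v)=\frac izK(u,v)-i\zeta\int_\Omega\varepsilon^0(\zeta)u\cdot v+\Lambda(u,v).
$$

For $d\ge0$ we seek $E\in X^d$ such that

$$
b_z^{d,\gamma}(E,v)=f(v)\qquad\text{for all }v\in X^d.\tag{2.1}
$$

For $d>0$ and $z=\omega$, this is the weak form of (1.1)–(1.2). We write the solution as $E^{d,\gamma}(z)=G^{d,\gamma}(z)f$, and omit the index $\gamma$ when $\gamma=0$. The forms are symmetric, so $h(Gf)=f(Gh)$. The power absorbed in the volume is

$$
P_f^{d,\gamma}(z)=\operatorname{Re}f(\bar E)-\|E_T\|_\partial^2,\qquad E=G^{d,\gamma}(z)f.\tag{2.2}
$$

For $f=f_g$ this reads

$$
P^{d,\gamma}_{f_g}(z)=\|g\|_\partial^2-\|E_T-g\|_\partial^2.\tag{2.3}
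$$

We call $\omega>0$ *nonresonant* if the maps $\zeta\mapsto\chi_j\in H_\#$ extend holomorphically from the upper half-plane to a neighborhood of $\omega$. Then $\varepsilon^{\rm eff}(\omega)$ is real and symmetric. This condition concerns only the Lorentz resonances of the cell [15]. For flat sheets, every frequency is nonresonant.

### 2.3. Main theorems

We write $|B|$ for Lebesgue measure. Constants $c,C$ are independent of $d$, $\gamma$, $\delta$ and $t$, and may depend on a compact interval of frequencies.

**Theorem 2.1.**

(a) *For $\operatorname{Im}z>0$ and $d\ge0$, problem (2.1) is uniquely solvable. For $d>0$ it is also uniquely solvable at every $z=\omega>0$ if $\gamma>0$, with $\|G^{d,\gamma}(\omega)\|\le C/\gamma$. If $d>0$ and $\gamma=0$, it is uniquely solvable for $\omega>0$ outside a discrete set, and $P^d_f(\omega)=0$.*

(b) *For $f,h\in(X^0)'$, the limits*

$$
h(E^0(\omega)):=\lim_{\delta\downarrow0}h(E^0(\omega+i\delta)),\qquad E^0_T(\omega):=\lim_{\delta\downarrow0}E_T^0(\omega+i\delta),\qquad A_f(\omega):=\lim_{\delta\downarrow0}P^0_f(\omega+i\delta)
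$$

*exist for almost every $\omega$, the second one in the norm of $L^2_T(\partial\Omega)$.*

The central result is the following criterion. It makes no assumption on the signs of the eigenvalues of $\varepsilon^{\rm eff}$.

**Theorem 2.2.** *Let $f\in(X^0)'$, and let $B\subset(0,\infty)$ be bounded and measurable.*

(a) *Suppose that $A_f=0$ almost everywhere on $B$. As $d,\gamma\to0$, at arbitrary rates and with $\gamma=0$ allowed,*

$$
h(E^{d,\gamma})\to h(E^0)\ \text{ for each }h\in(X^0)',\qquad\|E^{d,\gamma}_T-E^0_T\|_\partial\to0,\tag{2.4}
$$

*in measure on $B$.*

(b) *Conversely, if (2.4) holds with $\gamma=0$ along some sequence $d\to0$, then $A_f=0$ almost everywhere on $B$.*

(c) *If $f=f_g$, then for every $W\in L^2(B;L^2_T(\partial\Omega))$,*

$$
\lim_{d\to0}\int_B\|E^d_T-W\|_\partial^2\,d\omega=\int_B\|E^0_T-W\|_\partial^2\,d\omega+\int_BA_f\,d\omega.
$$

*In particular, if $\int_BA_f>0$, then $E^d_T$ does not converge in measure on $B$ along any sequence $d\to0$.*

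Next, let $\omega_0$ be nonresonant with $\varepsilon^{\rm eff}(\omega_0)$ positive semidefinite. Let $X^*$ be the completion of $X^0$, modulo null vectors, in the seminorm

$$
\|u\|_*^2=K(u,\bar u)+\int_\Omega\varepsilon^0(\omega_0)u\cdot\bar u+\|u_T\|_\partial^2.
$$

The form $b^0_{\omega_0}$ extends to $X^*$. The dual $(X^*)'$ contains all exterior functionals and all averages of the magnetic field.

**Theorem 2.3.** *Let $\omega_0$ be as above.*

(a) *If $\varepsilon^{\rm eff}(\omega_0)$ is positive definite, then the homogenized problem at $\omega_0$ is well posed in $X^0$, and $A_f(\omega_0)=0$ for all $f$. Hence (2.4) holds on every bounded measurable set of such frequencies.*

(b) *In general, for $f\in(X^*)'$ there is a unique $E^*\in X^*$ with $b^0_{\omega_0}(E^*,\cdot)=f$. For every $h\in(X^*)'$ and $t>0$,*

$$
\lim_{\delta\downarrow0}\ \limsup_{d,\gamma\to0}\ \frac1{2\delta}\Big|\big\{\omega:|\omega-\omega_0|<\delta,\ |h(E^{d,\gamma}(\omega))-h(E^*)|>t\big\}\Big|=0.
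$$

Part (b) is the ENZ effect for the lossless crystal. For an exterior source, the components of $\operatorname{curl}H^*$ along the kernel of $\varepsilon^{\rm eff}(\omega_0)$ vanish in $D$. If $\varepsilon^{\rm eff}(\omega_0)=0$, then $H^*$ is a magnetostatic field there.

**Theorem 2.4.** *Let $\partial D$ be smooth and let $f,h$ be exterior. Let $I$ be a compact interval of nonresonant frequencies on which $\varepsilon^{\rm eff}$ is positive definite. There is $\gamma_0>0$ such that, for $0\le\gamma\le\gamma_0$, the error $\mathcal E=h(E^{d,\gamma}-E^{0,\gamma})$ satisfies*

$$
|\{\omega\in I:|\mathcal E(\omega)|>t\}|\le\frac{Cd}t\quad(t>0),\qquad\sup_I|\mathcal E|\le\frac{Cd}\gamma\quad(\gamma>0).
$$

By the Borel–Cantelli lemma, the lossless error then tends to zero at almost every $\omega\in I$ along any summable sequence of periods.

**Theorem 2.5.** *Consider flat sheets in the prism $D=\{x:(x_1,x_3)\in\mathcal T,\ 0<x_2<L\}$, where $\mathcal T$ is any open triangle. For every $g$ outside a countable union of proper closed subspaces of $L^2_T(\partial\Omega)$,*

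$$
A_{f_g}(\omega)>0\qquad\text{for almost every }\omega\in(0,\omega_p).
$$

*For such $g$, the lossless outgoing wave does not converge in measure on any subset of $(0,\omega_p)$ of positive measure, along any sequence $d\to0$.*

Theorem 2.3 covers $\omega\ge\omega_p$ for the same crystal. Our last statement explains why exceptional frequencies must be allowed.

**Proposition 2.6.** *Consider flat sheets in any $D$, with $\gamma=0$. Fix $\omega>0$ and a sequence $d\to0$ along which (2.1) is well posed at $\omega$. Then $E^d(\omega)$ is unbounded in $L^2(\Omega)$ for $g=0$ and all $J$ in a dense $G_\delta$ subset of $L^2(\Omega;\mathbb C^3)$.*

## 3. Proof of Theorem 2.1

We first establish the compactness needed at fixed $d$. Let $Z=\nabla H^1_0(\Omega\setminus\Sigma^d)$, a closed subspace of $X^d$. The forms $K$, $S$ and $\Lambda$ vanish if one argument lies in $Z$. Thus $Z^\perp=\{u\in X^d:M(u,v)=0\text{ for all }v\in Z\}$.

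**Lemma 3.1.** *For fixed $d>0$, the space $Z^\perp$ embeds compactly in $L^2(\Omega)$.*

*Proof.* Let $u_n\rightharpoonup0$ in $Z^\perp$. Choose a real $\theta\in C_c^\infty(\Omega)$ equal to one near $\overline D$. Since $\operatorname{div}u_n=0$ outside $\overline D$, fact (A2) gives $(1-\theta)u_n\to0$ in $L^2$.

The Helmholtz decomposition in $\mathbb R^3$ gives $\theta u_n=w_n+\nabla p_n$, where $w_n$ and $p_n$ tend to zero weakly in $H^1(\Omega)$, hence strongly in $L^2(\Omega)$. On $\Sigma^d$ we have $\nabla_Tp_n=(u_n-w_n)_T$, which is bounded in $L^2(\Sigma^d)$. So $p_n$ is bounded in $H^1(\Sigma^d)$, and therefore tends to zero in $H^{1/2}(\Sigma^d)$.

By (A3), there are $q_n\to0$ in $H^1_0(\Omega)$ with $\theta p_n-q_n\in H^1_0(\Omega\setminus\Sigma^d)$. Since $u_n\in Z^\perp$,

$$
M(u_n,\theta^2\bar u_n)=M\big(u_n,\ \theta\bar w_n-\bar p_n\nabla\theta+\nabla\bar q_n\big)\to0.\qquad\square
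$$

*Proof of Theorem 2.1.* For $z=\omega+i\delta$ with $\delta\ge0$, $z\ne0$ and $d>0$,

$$
\operatorname{Re}b_z^{d,\gamma}(u,\bar u)=\Big(\frac\delta{|z|^2}K+(\delta+\gamma)M+\frac{\delta+\gamma}{|\zeta|^2}S+\Lambda\Big)(u,\bar u).\tag{3.1}
$$

For $\delta>0$ the Lax–Milgram theorem applies. The operator $G^{d,\gamma}(z)$ is holomorphic in $z$, and locally bounded uniformly in $d$ and $\gamma$.

After multiplication by $-i\zeta$, the cell problem is coercive in the same way. For $\xi\in\mathbb C^3$, put $p=\xi+\sum_j\xi_j\nabla\chi_j$. Testing (1.3) with the correctors shows that $\varepsilon^{\rm eff}$ is symmetric, and testing with their conjugates gives

$$
\operatorname{Re}\big(-i\zeta\varepsilon^{\rm eff}\xi\cdot\bar\xi\big)=\operatorname{Im}\zeta\,\Big(\int_Y\varepsilon p\cdot\bar p+|\zeta|^{-2}\int_{\Sigma_0}\kappa|p_T|^2\Big)\ge c\operatorname{Im}\zeta\,|\xi|^2.\tag{3.2}
$$

So the homogenized form is also coercive for $\delta>0$.

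For $z=\omega>0$ and $d>0$, we have $\operatorname{Im}b^{d,\gamma}_\omega(u,\bar u)\ge(\omega^{-1}K-\omega M)(u,\bar u)$. If $\gamma>0$, adding a small multiple of $\gamma$ times this inequality to (3.1) gives coercivity with constant $c\gamma$.

Now let $\gamma=0$. The subspaces $Z$ and $Z^\perp$ are orthogonal for $b^d_z$, and $b_z^d=-izM$ is invertible on $Z$. On $Z^\perp$ we write

$$
b^d_z=\Big[\frac iz(K+M+S)+\Lambda\Big]-\Big(\frac iz+iz\Big)M.
$$

For $\operatorname{Re}z>0$, the numbers $i/z$ and $1$ lie in a common open half-plane, so the bracket is coercive after a rotation. The last term is compact by Lemma 3.1. The analytic Fredholm theorem gives invertibility outside a discrete set, and (3.1) gives $P_f^d(\omega)=0$. This proves (a).

For any $d\ge0$, the function

$$
m_f(z)=\bar f\big(G^{d,\gamma}(z)f\big)
$$

is holomorphic in the upper half-plane, and $\operatorname{Re}m_f=P_f+\|E_T\|_\partial^2\ge\|E_T\|_\partial^2$. Hence $1/(1+m_f)$ and $E_T/(1+m_f)$ are bounded. By (A1), the functions $m_f$, $E_T$ and $P_f$ have finite boundary limits almost everywhere. For real functionals, $f=\bar f$ and $h=\bar h$, symmetry gives

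$$
4h(Gf)=m_{f+h}-m_{f-h}.\tag{3.3}
$$

Splitting general $f,h$ into real and imaginary parts proves (b). $\square$

## 4. Prerequisites and proof of Theorem 2.2

### 4.1. An a priori estimate in measure

Fix a compact interval $I\subset(0,\infty)$. In this subsection $d>0$, and we abbreviate $G=G^{d,\gamma}$.

**Proposition 4.1.** *For $f,h\in(X^d)'$ and $t>0$,*

$$
|\{\omega\in I:|h(G(\omega)f)|>t\}|\le C\,\|f\|\,\|h\|/t.
$$

*Proof.* By scaling and (3.3), it suffices to consider $m=m_f$ with $\|f\|\le2$. Then $|m(i)|\le C$ by (3.1). Since $\operatorname{Re}m\ge0$, the harmonic function

$$
\phi=\operatorname{Re}\frac m{m+t}=\frac{|m|^2+t\operatorname{Re}m}{|m|^2+2t\operatorname{Re}m+t^2}
$$

takes values in $[0,1]$. It is at least $1/2$ where $|m|\ge t$, and $\phi(i)\le|m(i)|/t$. The Poisson formula $\pi\phi(i)=\int_{\mathbb R}\phi(\omega)(1+\omega^2)^{-1}d\omega$ gives the claim. $\square$

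The following local version is the main estimate. It is essential that its right side contains only the absorbed power, and not the power radiated through $\partial\Omega$.

**Proposition 4.2.** *Let $z=\omega_*+i\delta$ with $I(z):=[\omega_*-\delta,\omega_*+\delta]\subset I$. Then*

$$
\big|\{\omega\in I(z):|h(G(\omega)f)-h(G(z)f)|>t\}\big|\le\frac{C\delta}t\,\big(P^{d,\gamma}_f(z)\,P^{d,\gamma}_h(z)\big)^{1/2}.
$$

*Proof.* Let $u=G(z)f$ and $v=G(z)h$, and write $(F_1,F_2,F_3)=(K,M,S)$. The boundary form $\Lambda$ cancels in the difference

$$
\Delta:=b^{d,\gamma}_\omega-b^{d,\gamma}_z=\sum_{k=1}^3c_k(\omega)F_k,\qquad|c_k(\omega)|\le C\delta\ \text{ on }I(z).
$$

We have $G(\omega)f=u-G(\omega)\Delta(u,\cdot)$, and likewise for $h$ and $v$. Using symmetry, we obtain

$$
h(G(\omega)f)-h(u)=-\Delta(u,v)+\sum_{k,l}c_k(\omega)c_l(\omega)\,F_k\big(u,\,G(\omega)F_l(v,\cdot)\big).
$$

The functionals $F_k(u,\cdot)$ and $F_l(v,\cdot)$ do not depend on $\omega$, and their norms are at most $N_d(u)$ and $N_d(v)$. By Proposition 4.1, the sum exceeds $t/2$ in modulus on a set of measure at most $C\delta^2N_d(u)N_d(v)/t$. The same bound holds for the first term, because $|\Delta(u,v)|\le C\delta N_d(u)N_d(v)$ and $|I(z)|=2\delta$.

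Finally, (3.1) gives $\delta N_d(u)^2\le CP^{d,\gamma}_f(z)$ and $\delta N_d(v)^2\le CP^{d,\gamma}_h(z)$. $\square$

### 4.2. Correctors and convergence at complex frequencies

Choose $\eta_d\in C_c^\infty(D;[0,1])$, supported at distance more than $C_0d$ from $\partial D$, with $|\nabla\eta_d|\le C/d$. We require that $\eta_d=1$ in $D$ outside the layer

$$
L_d=\{x\in\overline D:\operatorname{dist}(x,\partial D)\le(C_0+2)d\}.
$$

Let $N_L(v)$ be defined like $N_d(v)$, with all integrals restricted to $L_d$. For $E\in X^0$ with $E|_D\in C^1(\overline D)$, put

$$
TE=E+d\,\nabla\Big(\eta_d\sum_j\chi_j(x/d;\zeta)E_j\Big).
$$

This field lies in $X^d$. For the gradient term, this follows from the definition of $H_\#$. For $E$, subtract a $C^1$ extension of $E|_D$. The difference vanishes in the Lipschitz domain $D$, so it is a limit in $X^0$ of smooth fields vanishing near $\overline D$.

**Lemma 4.3.** *Let $\zeta$ range over a compact set on which the correctors are holomorphic, and let $\|E\|_{X^0}+\|E\|_{C^1(\overline D)}\le1$. Then $\|TE\|_d\le C$, $N_L(TE)\le Cd^{1/2}$, and*

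$$
|b^{d,\gamma}_z(TE,v)-b_z^{0,\gamma}(E,v)|\le Cd\,\|v\|_d+Cd^{1/2}N_L(v)\qquad(v\in X^d).\tag{4.1}
$$

*Proof.* We have $\operatorname{curl}TE=\operatorname{curl}E$ everywhere, and $TE=E$ outside $D$. In $D$,

$$
TE=\eta_d\sum_jE_j\,(e_j+\nabla\chi_j)(x/d)+R,\qquad R=(1-\eta_d)E+d\sum_j\chi_j(x/d)\nabla(\eta_dE_j).
$$

The domain $D$ meets $O(d^{-3})$ cells, and $L_d$ meets $O(d^{-2})$ cells. Hence a periodic function that is square integrable on $Y$ and on $\Sigma_0$, evaluated at $x/d$, has bulk and sheet norms $O(1)$ on $D$ and $O(d^{1/2})$ on $L_d$. This gives the first two bounds. It also shows that these norms of $R$ are $O(d)$ off $L_d$ and $O(d^{1/2})$ on $L_d$.

Consider the periodic vector distribution

$$
q_j=\varepsilon(e_j+\nabla\chi_j)-\zeta^{-2}\kappa\,(e_j+\nabla\chi_j)_T\,\delta_\Sigma-\varepsilon^{\rm eff}e_j.
$$

It lies in $H^{-1}(Y)$ by the trace theorem. It is divergence free by (1.3), and has mean zero by (1.4). Thus $q_j=\operatorname{curl}\Psi_j$, with $\Psi_j=\operatorname{curl}(-\Delta)^{-1}q_j$ bounded in $L^2(Y)$. For smooth $v$, the difference in (4.1) equals $-i\zeta$ times

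$$
d\sum_j\int_D\Psi_j(x/d)\cdot\operatorname{curl}(\eta_dE_jv)+\int_D\big(\varepsilon^dR-(1-\eta_d)\varepsilon^{\rm eff}E\big)\cdot v-\zeta^{-2}S(R,v).
$$

Here $\nabla(\eta_dE_j)$ is $O(1)$ off $L_d$ and $O(1/d)$ on $L_d$. The Cauchy–Schwarz inequality gives (4.1), which extends to $X^d$ by density. $\square$

**Proposition 4.4.** *Let $\operatorname{Im}z>0$ and $f\in(X^0)'$. As $d,\gamma\to0$, we have $G^{d,\gamma}(z)f\rightharpoonup G^0(z)f$ in $X^0$, and $\limsup P^{d,\gamma}_f(z)\le P^0_f(z)$.*

*Proof.* Since $\|G^{d,\gamma}(z)-G^d(z)\|\le C\gamma$, it suffices to prove the convergence for $\gamma=0$. Suppose first that $f=b^0_z(E,\cdot)$ with $E$ smooth. Coercivity and Lemma 4.3 give $\|G^d(z)f-TE\|_d\le Cd^{1/2}$. The field $TE-E$ is the gradient of a function that is bounded in $H^1_0(D)$ and is $O(d)$ in $L^2$. So it tends to zero weakly in $X^0$.

Such $f$ are dense in $(X^0)'$ by (A2), and the operators $G^d(z)$ are uniformly bounded. This proves the convergence for all $f$. The inequality follows from (2.2) and weak lower semicontinuity of $\|\cdot\|_\partial$. $\square$

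Propositions 4.2 and 4.4 together give, for $f,h\in(X^0)'$,

$$
\limsup_{d,\gamma\to0}\big|\{\omega\in I(z):|h(E^{d,\gamma}(\omega))-h(E^0(z))|>2t\}\big|\le\frac{C\delta}t\big(P^0_f(z)P^0_h(z)\big)^{1/2}.\tag{4.2}
$$

### 4.3. Proof of Theorem 2.2

(a) Fix $h$ and $t>0$. By Egorov's theorem, there is a compact set $B'\subset B$, with $|B\setminus B'|$ as small as we please, on which

$$
P_f^0(\omega+i\delta)\to0,\qquad P_h^0(\omega+i\delta)\to A_h(\omega),\qquad h(E^0(\omega+i\delta))\to h(E^0(\omega))
$$

uniformly as $\delta\downarrow0$. The limits are then continuous on $B'$.

Choose $I$ with $B'$ in its interior. Cover $B'$ by at most $C/\delta$ windows $I(z_k)$, where $z_k=\omega_k+i\delta$ and $\omega_k\in B'$. For small $\delta$, we have $|h(E^0(z_k))-h(E^0(\omega))|\le t$ on $I(z_k)\cap B'$. Summing (4.2) over $k$ gives

$$
\limsup_{d,\gamma\to0}\big|\{\omega\in B':|h(E^{d,\gamma})-h(E^0)|>3t\}\big|\le\frac Ct\sup_{\omega\in B'}\big(P^0_fP^0_h\big)^{1/2}(\omega+i\delta).
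$$

The right side tends to zero with $\delta$. This proves the first part of (2.4).

Now take any sequence $(d,\gamma)\to0$. It has a subsequence along which $h(E^{d,\gamma})\to h(E^0)$ almost everywhere on $B$, both for $h=\bar f$ and for a countable dense set of boundary functionals. At almost every $\omega\in B$,

$$
\|E_T^{d,\gamma}\|_\partial^2\le\operatorname{Re}\bar f(E^{d,\gamma})\longrightarrow\operatorname{Re}\bar f(E^0)=\|E^0_T\|_\partial^2+A_f=\|E_T^0\|_\partial^2.
$$

Thus the traces are bounded, converge weakly, and converge strongly. This gives the second part of (2.4).

(b) For $\gamma=0$, Theorem 2.1 gives $\operatorname{Re}\bar f(E^d)=\|E^d_T\|_\partial^2$. Passing to the limit along a subsequence that converges almost everywhere yields $A_f=0$.

(c) Put $O^d=E^d_T-g$ for $d\ge0$. By (2.3), $\|O^d(z)\|_\partial\le\|g\|_\partial$ in the upper half-plane. By Proposition 4.4, $O^d(z)\rightharpoonup O^0(z)$ at each such $z$. These functions are the Poisson integrals of their boundary values, and the Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence $O^d\rightharpoonup O^0$ in $L^2(B;L^2_T(\partial\Omega))$.

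For almost every $\omega>0$, (2.3) gives

$$
\|O^d\|_\partial^2=\|g\|_\partial^2\quad(d>0),\qquad\|O^0\|_\partial^2=\|g\|_\partial^2-A_f.
$$

Expanding the square proves the formula. Since $O^d$ is bounded, convergence in measure to some limit would imply convergence in $L^2(B)$. The formula excludes this if $\int_BA_f>0$. $\square$

## 5. Proofs of Theorems 2.3 and 2.4

### 5.1. Positive and ENZ frequencies

In this subsection $\varepsilon^0$ stands for $\varepsilon^0(\omega_0)$, and $\varepsilon_*=\varepsilon^{\rm eff}(\omega_0)$. An element $u\in X^*$ is determined by $\operatorname{curl}u$, $\varepsilon^0u$ and its trace on $\partial\Omega$.

**Lemma 5.1.** *If $u\in X^*$ and $b^0_{\omega_0}(u,\cdot)=0$, then $u=0$.*

*Proof.* The real part of $b^0_{\omega_0}(u,\bar u)=0$ gives $u_T=0$ on $\partial\Omega$. By (A4), $u=0$ outside $\overline D$. Using a cutoff, we can therefore find $u_n\in X^0$ with compact support in $\Omega$ such that $u_n\to u$ in $X^*$. In particular, $u_n\to0$ in $L^2(\mathbb R^3\setminus D)$.

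Let $\mathcal L=\operatorname{curl}\operatorname{curl}-\omega_0^2\varepsilon_*$, with constant coefficients on all of $\mathbb R^3$. Then $\mathcal Lu_n\to0$ in distributions. Applying the adjugate of $\mathcal L$, we find that the scalar operator $\det\mathcal L$ annihilates the compactly supported fields $\operatorname{curl}u=\lim\operatorname{curl}u_n$ and $\varepsilon^0u=\lim\varepsilon_*u_n$. Its symbol is

$$
-\omega_0^2|\xi|^2\,\varepsilon_*\xi\cdot\xi+O(|\xi|^2)\qquad(|\xi|\to\infty).
$$

If $\varepsilon_*\ne0$, this is a nonzero polynomial, and the Fourier transform shows that both fields vanish. If $\varepsilon_*=0$, then $\varepsilon^0u=0$. In that case $\operatorname{curl}u$ has compact support and zero curl and divergence, so it vanishes too. $\square$

*Proof of Theorem 2.3.* Let $z=\omega_0+i\delta$, and put

$$
Q_\delta=-iz\varepsilon^0(z),\qquad|\xi|_\delta^2=\varepsilon^0\xi\cdot\bar\xi+\delta|\xi|^2,\qquad\|u\|_{*,\delta}^2=\|u\|_*^2+\delta\|u\|_{L^2}^2.
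$$

Nonresonance gives $Q_\delta=-i\omega_0\varepsilon^0+O(\delta)$, and (3.2) gives $\operatorname{Re}(Q_\delta\xi\cdot\bar\xi)\ge c\delta|\xi|^2$. For a sufficiently large constant $C_1$ and small $\delta$, it follows that

$$
|Q_\delta\xi\cdot\xi'|\le C|\xi|_\delta|\xi'|_\delta,\qquad\operatorname{Re}\big((C_1+i)\,Q_\delta\xi\cdot\bar\xi\big)\ge c|\xi|_\delta^2.\tag{5.1}
$$

We claim that, for small $\delta>0$,

$$
\|u\|_{*,\delta}\le C\sup_{v\ne0}\frac{|b^0_z(u,v)|}{\|v\|_{*,\delta}}\qquad(u\in X^0).\tag{5.2}
$$

Otherwise there are $\delta_n\to0$ and $u_n$ with $\|u_n\|_{*,\delta_n}=1$ for which the supremum tends to zero. Since $\delta_n\|u_n\|_{X^0}\to0$, every weak limit of $u_n$ in $X^*$ solves the homogeneous problem at $\omega_0$. By Lemma 5.1, $u_n\rightharpoonup0$ in $X^*$.

Write $u_n=w_n+\nabla p_n$ with $p_n\in H^1_0(\Omega)$ and $\operatorname{div}w_n=0$. The curls and boundary traces of $w_n$ are those of $u_n$, so they tend to zero weakly. By (A2), $w_n\to0$ in $L^2$. Testing with $\nabla\bar p_n$ and using (5.1), we get

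$$
\|\nabla p_n\|_{*,\delta_n}\le C\|w_n\|_{L^2}+o(1)\to0.
$$

Hence $\int_\Omega|u_n|_{\delta_n}^2\to0$. Testing with $\bar u_n$ then shows that $K(u_n,\bar u_n)$ and $\|u_{n,T}\|_\partial$ tend to zero. This contradicts the normalization and proves (5.2).

For $f\in(X^*)'$, estimate (5.2) bounds $E^0(z)$ in $\|\cdot\|_{*,\delta}$. As above, each weak limit in $X^*$ solves $b^0_{\omega_0}(E^*,\cdot)=f$. By Lemma 5.1 this solution is unique, so $E^0(z)\rightharpoonup E^*$ as $\delta\downarrow0$. Moreover,

$$
\limsup_{\delta\downarrow0}P^0_f(z)\le\operatorname{Re}f(\overline{E^*})-\|E^*_T\|_\partial^2=\operatorname{Re}b^0_{\omega_0}(E^*,\overline{E^*})-\|E_T^*\|_\partial^2=0.
$$

If $\varepsilon_*$ is positive definite, then $X^*=X^0$, which proves (a). In general, the same argument gives $P^0_h(z)\to0$ for $h\in(X^*)'$, and $h(E^0(z))\to h(E^*)$. Dividing (4.2) by $2\delta$ proves (b). $\square$

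### 5.2. The rate of convergence

*Proof of Theorem 2.4.* By Theorem 2.3(a) and perturbation, there are $\rho,\gamma_0>0$ such that the correctors and $G^{0,\gamma}(z)$ are holomorphic and uniformly bounded for $\operatorname{dist}(z,I)\le\rho$ and $\gamma\le\gamma_0$. Put $E_f=G^{0,\gamma}(z)f$ and $E_h=G^{0,\gamma}(z)h$.

These fields are uniformly bounded in $C^1(\overline D)$. Indeed, near $\overline D$ they solve $\operatorname{curl}\operatorname{curl}E=z\zeta\varepsilon^0E$, and they are smooth away from $\partial D$ there. Choose a cutoff $\theta$ supported in this neighborhood and equal to one near $\overline D$, and write $\theta E=w+\nabla p$ with $\operatorname{div}w=0$. Up to smooth terms,

$$
-\Delta w=z\zeta\varepsilon^0\theta E,\qquad\operatorname{div}(\varepsilon^0\nabla p)=-\operatorname{div}(\varepsilon^0w).
$$

For small $\rho$ and $\gamma_0$, these are strongly elliptic transmission problems across a smooth interface. By [20, Ch. 4], if $\theta E$ is in $H^k$ on each side of $\partial D$, then it is in $H^{k+2}$ on each side. Two steps give the bound. Consequently $E_f$ and $E_h$ are also holomorphic with values in $C^1(\overline D)$.

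By Lemma 4.3, the residuals

$$
r_f(z)=b_z^{d,\gamma}(TE_f,\cdot)-f,\qquad r_h(z)=b_z^{d,\gamma}(TE_h,\cdot)-h
$$

are holomorphic with values in $(X^d)'$ and have norms at most $Cd^{1/2}$. The same lemma gives $|r_f(TE_h)|\le Cd$.

Write $G=G^{d,\gamma}(\omega)$, so that $Gf=TE_f-Gr_f$ and $Gh=TE_h-Gr_h$. Since $h$ is exterior, $h(TE_f)=h(E_f)$. Therefore

$$
\mathcal E=-h(Gr_f)=-r_f(Gh)=-r_f(TE_h)+r_f(Gr_h).\tag{5.3}
$$

For $\gamma>0$, the bound $\|G\|\le C/\gamma$ gives the second assertion.

For the first, cover $I$ by finitely many intervals $|\omega-\omega_1|\le\rho/4$ with $\omega_1\in I$. On each of them, expand $r_f=\sum_nr_{f,n}((\omega-\omega_1)/\rho)^n$, and similarly $r_h$. The coefficients are independent of $\omega$ and have norms at most $Cd^{1/2}$. If $|r_f(Gr_h)|>t$, then $|r_{f,n}(Gr_{h,m})|>2^{n+m}t/4$ for some $n,m\ge0$. By Proposition 4.1, this happens on a set of measure at most

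$$
\sum_{n,m}C\,2^{-n-m}\,d/t\le Cd/t.
$$

The first term on the right of (5.3) is bounded by $Cd$, so it satisfies the same estimate. $\square$

## 6. Proofs of Theorem 2.5 and Proposition 2.6

Throughout this section the sheets are flat and $\gamma=0$.

### 6.1. The hyperbolic band

Near $(0,\omega_p)$ we have $\varepsilon^{\rm eff}(z)=\varepsilon_h\operatorname{diag}(-s^2,-s^2,1)$, where $s(z)=(\omega_p^2/z^2-1)^{1/2}$. Since $s$ is strictly monotone on this interval, the next lemma applies at all but finitely many of its points. The proof is given in Appendix B.

**Lemma 6.1.** *Let $\omega_*\in(0,\omega_p)$, and suppose that neither line $x_1\pm s(\omega_*)x_3=0$ is parallel to a side of $\mathcal T$. There are a vertex of $\mathcal T$, with polar coordinates $(r,\phi)$ about it, a disk $\mathcal N$ centered at $\omega_*$, and functions*

$$
u_z=r^{i\tau(z)}U_z(\phi),\qquad\psi_z=r^{i\tau(z)}V_z(\phi),
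$$

*with the following properties. The exponent $\tau$ and the periodic Lipschitz functions $U_z,V_z$ are holomorphic in $z$ near $\overline{\mathcal N}$, and:*

(i) *$\varepsilon^0(z)\nabla u_z=\operatorname{curl}(\psi_ze_2)$ near the midpoint of the corresponding edge of $D$;*

(ii) *$\tau\ne0$, $|\operatorname{Im}\tau|<1/2$, and $\operatorname{Im}\tau(z)$ has the sign opposite to that of $\operatorname{Im}z$;*

(iii) *$U_z$ does not vanish identically in the sector outside $\mathcal T$.*

*Proof of Theorem 2.5.* Fix such an $\omega_*$, and let $\mathcal N_+=\mathcal N\cap\{\operatorname{Im}z>0\}$. We will bound $A_{f_g}$ from below by the squared modulus of a holomorphic function, and then show that this function is nonzero for generic $g$.

*Step 1: localized singular waves.* Take a real $\theta\in C_c^\infty(\Omega)$, supported where (i) holds and equal to one near the midpoint of the edge. Define

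$$
F_z=\nabla(\theta u_z),\qquad\ell_z(v)=-iz\int_\Omega\Big(u_z\,\varepsilon^0(z)\nabla\theta\cdot v+\psi_ze_2\cdot\operatorname{curl}(\theta v)\Big).
$$

By (ii), $u_z$ and $\psi_z$ lie locally in $L^2\cap W^{1,1}$. Thus $z\mapsto\ell_z\in(X^0)'$ is holomorphic on the whole disk, and $F_z$ is bounded in $L^1$. By (i) and integration by parts,

$$
-iz\int_\Omega\varepsilon^0(z)F_z\cdot v=\ell_z(v)\qquad\text{for smooth }v.\tag{6.1}
$$

For $z\in\mathcal N_+$ we have $\operatorname{Re}(i\tau)>0$. Hence $F_z\in X^0$, and (6.1) says that $F_z=G^0(z)\ell_z$. For these $z$, the functions $u_z$ and $\psi_z$ are uniformly bounded on $\operatorname{supp}\theta$. Since $\operatorname{curl}F_z=0$, we obtain

$$
P^0_{\ell_z}(z)=\operatorname{Re}\ell_z(\bar F_z)\le C\|F_z\|_{L^1}\le C.\tag{6.2}
$$

*Step 2: a lower bound for the absorption.* The family $\ell^\sharp_z:=\overline{\ell_{\bar z}}$ is also holomorphic on $\mathcal N$. For $g\in L^2_T(\partial\Omega)$ and $z=\omega+i\delta\in\mathcal N_+$, put

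$$
E=G^0(z)f_g,\qquad a_g(z)=\ell_z^\sharp(E).
$$

The Hermitian form

$$
\Pi(u,v)=\tfrac12\Big(b^0_z(u,\bar v)+\overline{b^0_z(v,\bar u)}\Big)-\Lambda(u,\bar v)
$$

is nonnegative, and its diagonal is the absorbed power. Because $F_z$ vanishes near $\partial\Omega$, we have $b^0_z(E,\bar F_z)=f_g(\bar F_z)=0$. Thus $\ell_z(\bar E)=2\Pi(F_z,E)$. The Cauchy–Schwarz inequality and (6.2) give

$$
|\ell^\sharp_{\bar z}(E)|=|\ell_z(\bar E)|\le C\,P^0_{f_g}(z)^{1/2}.
$$

Next, $\|\ell^\sharp_z-\ell^\sharp_{\bar z}\|\le C\delta$. Coercivity and (2.3) give $\delta\|E\|_{X^0}^2\le C\|g\|_\partial^2$. Consequently,

$$
|a_g(\omega+i\delta)|\le C\,P^0_{f_g}(\omega+i\delta)^{1/2}+C\delta^{1/2}\|g\|_\partial.\tag{6.3}
$$

By (2.3), $a_g$ is a bounded holomorphic function on $\mathcal N_+$. If $a_g\not\equiv0$, its boundary values are nonzero almost everywhere, by (A1). Then (6.3) shows that $A_{f_g}>0$ almost everywhere on $\mathcal N\cap\mathbb R$.

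*Step 3: nondegeneracy.* The $g$ with $a_g\equiv0$ form a closed subspace. Suppose that it is the whole space, and fix $z\in\mathcal N_+$. By symmetry, $a_g(z)=f_g(G^0(z)\ell_z^\sharp)$. So $G^0(z)\ell_z^\sharp$ has zero tangential trace on $\partial\Omega$.

Put $F_z^\sharp=\overline{F_{\bar z}}$. Conjugating (6.1) at $\bar z$ gives

$$
-iz\int_\Omega\varepsilon^0(z)F^\sharp_z\cdot v=-\ell^\sharp_z(v).
$$

Therefore $F^\sharp_z+G^0(z)\ell_z^\sharp$ satisfies the hypotheses of (A4), and vanishes in $\Omega\setminus\overline D$. In particular, $F_z^\sharp\in L^2(\Omega\setminus\overline D)$.

But near the midpoint of the edge,

$$
|F^\sharp_z|\ge|\partial_ru_{\bar z}|=|\tau(\bar z)|\,r^{-1-\operatorname{Im}\tau(\bar z)}\,|U_{\bar z}(\phi)|.
$$

By (ii) and (iii), this is not square integrable outside $D$. The subspace is therefore proper.

Countably many disks $\mathcal N$ cover $(0,\omega_p)$ up to a finite set. This proves the first assertion of the theorem. The second follows from Theorem 2.2(c). $\square$

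**Remark 6.2.** The shape of $D$ enters only through Lemma 6.1. For a rectangular block with faces parallel to the coordinate planes, one can use an edge parallel to the $x_3$-axis instead; see the end of Appendix B. The conclusion of Theorem 2.5 then holds on the band $-3<\varepsilon_\parallel(\omega)<-1/3$.

### 6.2. No estimate at a fixed frequency

*Proof of Proposition 2.6.* Choose $\xi>0$ with $(\xi/2)\tanh(\xi/2)=\omega^2/\omega_p^2$. Let $p(y)=e^{i\xi y_1}\varphi(y_3)$, where $\varphi(t)=\sinh(\xi(\frac12-t))$ on $[0,1]$ and $\varphi(t+1)=-\varphi(t)$. The function $\varphi$ is continuous, and $\varphi'$ jumps by $-2\xi\cosh(\xi/2)$ at zero. By the choice of $\xi$,

$$
\varepsilon_h\nabla p-\omega^{-2}\kappa\,\nabla_Tp\,\delta_\Sigma=\operatorname{curl}(\psi e_2),\qquad\psi=\frac{\varepsilon_h}{i\xi}\,\partial_3p\in L^\infty.
$$

Fix a nonzero $\theta\in C_c^\infty(D)$ and put $U=d\,\nabla(\theta\,p(x/d))$. For small $d$ we have $\|U\|_{L^2}\ge c$ and

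$$
b^d_\omega(U,v)=-i\omega d\int_D\psi(x/d)\,e_2\cdot\operatorname{curl}(\theta v)+O(d)\|v\|_d=O(d)\|v\|_d.
$$

The form $(\omega+1-i)(b^d_\omega+M)$ is coercive uniformly in $d$. So there is $W$ with $(b^d_\omega+M)(W,\cdot)=b^d_\omega(U,\cdot)$ and $\|W\|_d\le Cd$. Then $U-W$ solves (2.1) with $g=0$ and $J=-\varepsilon^dW$. The map $J\mapsto E^d(\omega)$ thus has norm at least $c/d$ on $L^2$, and the Banach–Steinhaus theorem completes the proof. $\square$

## 7. Conclusion and discussion

Without dissipation, the validity of the effective permittivity is decided by a single quantity of the homogenized problem, its anomalous absorption. This quantity vanishes in the dielectric regime. It also vanishes at the ENZ frequency for exterior sources, so the ENZ effect persists in the lossless crystal at most nearby frequencies. In the hyperbolic regime it can be positive on the entire band, and the outgoing wave then has no limit as the period shrinks.

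The failure has a simple interpretation. The effective medium lets a wave travel into an edge while its wavelength tends to zero. In the crystal, this process stops at the lattice scale. The energy must come back, and it does so with a phase that varies rapidly with frequency.

We have assumed purely periodic coefficients and a homogeneous layer around the crystal. In the proof of Theorem 2.2, however, periodicity enters only through the dissipative limit of Proposition 4.4. The criterion should therefore be useful for graded and random crystals as well.

Two questions are left open. First, our examples with $A_f>0$ have edges. For smooth hyperbolic crystals we expect wave attractors, of the kind studied in [9], to play the same role, but we have not proved this. Second, we have not determined how large $\gamma$ must be, relative to $d$, to restore convergence in the hyperbolic band.

## Appendix A. Boundary values and traces: a few results

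**(A1)** A bounded holomorphic function on the upper half-plane or on a half-disk, with values in a separable Hilbert space, has nontangential limits in norm at almost every real boundary point. These limits vanish on a set of positive measure only if the function is zero. On the half-plane, the function is the Poisson integral of its limits [8, 23].

**(A2)** The space $C^\infty(\overline\Omega;\mathbb C^3)$ is dense in $X^0$. The space $\{w\in X^0:\operatorname{div}w\in L^2\}$ embeds compactly in $L^2(\Omega)$. If $w\in X^0$ and $\operatorname{div}w=0$, then $\|w\|_{L^2}\le C(\|\operatorname{curl}w\|_{L^2}+\|w_T\|_\partial)$. See [7] and [26, Ch. 3].

**(A3)** The trace map $H^1_0(\Omega)\to H^{1/2}(\Sigma^d)$ has a bounded right inverse, and its kernel is $H^1_0(\Omega\setminus\Sigma^d)$ [12].

**(A4)** Let $z\neq0$, and let $u$ be a field on $\Omega\setminus\overline D$ that is of class $H(\operatorname{curl})$ away from $\overline D$. Suppose that $u_T=0$ on $\partial\Omega$, and that $K(u,v)=z^2\int_\Omega u\cdot v$ for all $v\in C_c^\infty(\mathbb R^3\setminus\overline D)$. Then $u=0$.

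To see (A4), extend $u$ by zero outside $\Omega$. The extension solves $\operatorname{curl}\operatorname{curl}u=z^2u$, hence $\Delta u=-z^2u$, on the connected set $\mathbb R^3\setminus\overline D$. It is real analytic there and vanishes on an open set.

## Appendix B. The singular wave in a hyperbolic wedge

*Proof of Lemma 6.1.* At $z=\omega_*$, each of the linear functions $x_1\pm sx_3$ takes three distinct values at the vertices of $\mathcal T$. Each function takes its middle value at exactly one vertex. So some vertex is extremal for both, and we place the origin there.

Write $(x_1,x_3)=r(\cos\phi,\sin\phi)$. Let the sector of $\mathcal T$ be $\phi_1<\phi<\phi_2$, and let $\beta=2\pi-(\phi_2-\phi_1)$ be the exterior angle. By the choice of vertex, $\cos\phi\pm s\sin\phi$ do not vanish on $[\phi_1,\phi_2]$. Let $\lambda_\pm(\phi)$ be these two functions, each multiplied by a sign that makes it positive at $z=\omega_*$. For $z$ near $\omega_*$ they have positive real parts, and we use principal logarithms.

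Put $k=\varepsilon_hs$. In the interior sector take

$$
u=a_+(r\lambda_+)^{i\tau}+a_-(r\lambda_-)^{i\tau},\qquad\psi=k\big(a_+(r\lambda_+)^{i\tau}-a_-(r\lambda_-)^{i\tau}\big).
$$

Differentiation gives $-\varepsilon_hs^2\partial_1u=-\partial_3\psi$ and $\varepsilon_h\partial_3u=\partial_1\psi$, which is (i). In the exterior sector, the same formulas with new coefficients, $k=i$ and $\log\lambda_\pm=\pm i\phi$ give (i) for the permittivity $I_3$. It remains to make $u$ and $\psi$ continuous across the two rays.

Define $m$ and $l$ by $m\pm l=\log\big(\lambda_\pm(\phi_2)/\lambda_\pm(\phi_1)\big)$. The values of $(U,V)$ are transported across the interior and exterior sectors by the matrices

$$
M_{\rm in}=e^{i\tau m}\begin{pmatrix}\cos\tau l&ik^{-1}\sin\tau l\\ ik\sin\tau l&\cos\tau l\end{pmatrix},\qquad M_{\rm out}=\begin{pmatrix}\cosh\tau\beta&i\sinh\tau\beta\\-i\sinh\tau\beta&\cosh\tau\beta\end{pmatrix}.
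$$

A continuous solution corresponds to a null vector of $M_{\rm out}M_{\rm in}-I_2$. The determinant of this matrix is $-2e^{i\tau m}\Phi$, where

$$
\Phi(\tau,z)=\cosh\tau\beta\,\cos\tau l+\tfrac12(k^{-1}-k)\sinh\tau\beta\,\sin\tau l-\cos\tau m.
$$

For real $z$ near $\omega_*$, the numbers $k,l,m$ are real. Also $l\ne0$, because

$$
\partial_\phi\log(\lambda_+/\lambda_-)=\frac{2s}{\cos^2\phi-s^2\sin^2\phi}
$$

has a constant sign on $[\phi_1,\phi_2]$. As $\tau\to+\infty$, the function $\Phi(\tau,\omega_*)/\cosh\tau\beta$ differs from the sinusoid $\cos\tau l+\frac12(k^{-1}-k)\sin\tau l$ by a term that tends to zero together with its derivative. Hence it has a simple real zero $\tau_*\ne0$.

The implicit function theorem continues $\tau_*$ to a holomorphic zero $\tau(z)$ that is real for real $z$. Since the zero is simple, $M_{\rm out}M_{\rm in}-I_2$ has rank one. A nonzero column of its adjugate is then a holomorphic null vector. On a small disk $\mathcal N$, this gives (i), $\tau\ne0$ and $|\operatorname{Im}\tau|<1/2$.

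If $U$ vanished on the exterior sector, then $\nabla\psi$ would vanish there by (i). Since $\tau\ne0$, so would $V$, and the null vector would be zero. This proves (iii).

Suppose that $\tau(z)$ were real for some $z\in\mathcal N$ with $\operatorname{Im}z>0$. Extend $\varepsilon^0$ to the plane as a function of $\phi$. By homogeneity, the flux of $\bar u\,\varepsilon^0\nabla u$ through a circle about the origin would be independent of the radius. Since $\operatorname{div}(\varepsilon^0\nabla u)=0$, we would get

$$
\int_{1<r<2}\varepsilon^0(z)\nabla u\cdot\nabla\bar u=0,
$$

contrary to (3.2). Thus $\operatorname{Im}\tau$ has a constant sign on the upper half-disk. As $\Phi$ is even in $\tau$, we may start from $-\tau_*$ if necessary to make this sign negative. Finally $\tau(\bar z)=\overline{\tau(z)}$, which gives (ii). $\square$

For Remark 6.2, consider a right-angled edge parallel to the $x_3$-axis. The medium is isotropic in the transverse plane, with permittivity $\varepsilon_\parallel$. The same calculation applies with $-e_3$ in place of $e_2$, with $\beta=3\pi/2$, and with $(k,l,m)=(i\varepsilon_\parallel,i\pi/2,0)$. Then

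$$
\Phi=2\cosh^2\!\frac{3\pi\tau}4\,\sinh^2\!\frac{\pi\tau}4\,\big(w(\tau)+\varepsilon_\parallel\big)\big(w(\tau)+\varepsilon_\parallel^{-1}\big),\qquad w(\tau)=\frac{\tanh(3\pi\tau/4)}{\tanh(\pi\tau/4)}.
$$

The function $w$ has negative derivative and maps $(0,\infty)$ onto $(1,3)$. So $\Phi$ has a simple positive zero whenever $-3<\varepsilon_\parallel<-1/3$ and $\varepsilon_\parallel\ne-1$. The rest of the proof is unchanged.

## References

[1] M. Aizenman, S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, *Probab. Theory Related Fields* 163 (2015).

[2] Y. Amirat, V. Shelukhin, Homogenization of time harmonic Maxwell equations: the effect of interfacial currents, *Math. Methods Appl. Sci.* 40 (2017).

[3] A.-S. Bonnet-Ben Dhia, L. Chesnel, X. Claeys, Radiation condition for a non-smooth interface between a dielectric and a metamaterial, *Math. Models Methods Appl. Sci.* 23 (2013).

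[4] É. Bonnetier, C. Dapogny, F. Triki, Homogenization of the eigenvalues of the Neumann–Poincaré operator, *Arch. Ration. Mech. Anal.* 234 (2019).

[5] R. Bunoiu, L. Chesnel, K. Ramdani, M. Rihani, Homogenization of Maxwell's equations and related scalar problems with sign-changing coefficients, *Ann. Fac. Sci. Toulouse Math.* 30 (2021).

[6] L. Chesnel, X. Claeys, S. A. Nazarov, A curious instability phenomenon for a rounded corner in presence of a negative material, *Asymptot. Anal.* 88 (2014).

[7] M. Costabel, A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains, *Math. Methods Appl. Sci.* 12 (1990).

[8] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[9] S. Dyatlov, J. Wang, M. Zworski, Mathematics of internal waves in a two-dimensional aquarium, *Anal. PDE* 18 (2025).

[10] H. Feshbach, C. E. Porter, V. F. Weisskopf, Model for nuclear reactions with neutrons, *Phys. Rev.* 96 (1954).

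[11] V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[12] A. Jonsson, H. Wallin, *Function Spaces on Subsets of $\mathbb R^n$*, Harwood, 1984.

[13] R. V. Kohn, R. Venkatraman, Complex analytic dependence on the dielectric permittivity in ENZ materials: the photonic doping example, *Comm. Pure Appl. Math.* 77 (2024).

[14] D. Lafontaine, E. A. Spence, J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, *Comm. Pure Appl. Math.* 74 (2021).

[15] W. Li, R. Lipton, M. Maier, Lorentz resonance in the homogenization of plasmonic crystals, arXiv:2009.12166.

[16] M. Maier, M. Luskin, D. Margetis, Finite-size effects in wave transmission through plasmonic crystals: a tale of two scales, arXiv:2005.12778.

[17] M. Maier, D. Margetis, A. Mellet, Homogenization of time-harmonic Maxwell's equations in nonhomogeneous plasmonic structures, arXiv:1805.07671.

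[18] M. Maier, M. Mattheakis, E. Kaxiras, M. Luskin, D. Margetis, Homogenization of plasmonic crystals: seeking the epsilon-near-zero effect, arXiv:1809.08276.

[19] M. Mattheakis, C. A. Valagiannopoulos, E. Kaxiras, Epsilon-near-zero behavior from plasmonic Dirac point: theory and realization using two-dimensional materials, *Phys. Rev. B* 94 (2016).

[20] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[21] K.-M. Perfekt, Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum, arXiv:1911.12294.

[22] C. Remling, The absolutely continuous spectrum of Jacobi matrices, *Ann. of Math.* 174 (2011).

[23] B. Sz.-Nagy, C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

[24] M. Waurick, Homogenisation of laminated metamaterials and the inner spectrum, arXiv:2210.04650.

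[25] C. Wunsch, Progressive internal waves on slopes, *J. Fluid Mech.* 35 (1969).

[26] P. Monk, *Finite Element Methods for Maxwell's Equations*, Oxford University Press, 2003.
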